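\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}

\title[Torus actions, curvature and finite coverings]{Torus actions and almost non-negative curvature via finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
  Wiemeler proved that an almost non-negatively curved closed manifold has a uniformly virtually abelian fundamental group if it carries a torus action with a zero-dimensional stratum, or a locally smooth one with a one-dimensional stratum.
  We give a simpler proof which uses only finite coverings and needs no fibration theorem.
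\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the sectional curvature constrains both the homology and the fundamental group of a closed manifold.

Write \(\beta(X)=\dim H^*(X;\mathbb{Z}_2)\).
By a theorem of Gromov \cite{Gromov} there is a number \(b(m)\) such that \(\beta(X)\leq b(m)\) for all closed Riemannian \(m\)-manifolds \(X\) with sectional curvature \(K\geq -1\) and diameter at most one.
(All manifolds in this paper are connected and without boundary.)
A closed smooth manifold \(M\) is called \emph{almost non-negatively curved} if for every integer \(i\geq 1\) it has a metric \(g_i\) with
\[K_{g_i}\geq -1/i\qquad\text{and}\qquad\diam(M,g_i)\leq 1.\]
Fukaya and Yamaguchi \cite{FY} proved that \(\pi_1(M)\) is then virtually nilpotent.
For non-negative curvature they predicted more.

\begin{conj}[{\cite{FY}}]
  \label{conj:FY}
  For each \(m\) there is a number \(C(m)\) such that the fundamental group of every complete \(m\)-manifold with \(K\geq 0\) has an abelian subgroup of index at most \(C(m)\).
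\end{conj}

Bru\`e, Naber and Semola \cite{BNS} settled the case \(m\leq 4\).
In arbitrary dimension, Wiemeler \cite{W} obtained the conclusion in the presence of a torus action, which need not be related to the metric.
His hypothesis concerns the strata of the action.
If a torus \(T\) acts on \(M\) and \(H\subset T\) is a subtorus, the \emph{\(H\)-strata} are the components of the set of orbits \(Tx\in M/T\) for which the identity component of the isotropy group \(T_x\) equals \(H\).
Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{W}}]
  \label{thm:main}
  Let a torus \(T\) act continuously on an almost non-negatively curved closed smooth \(m\)-manifold \(M\).
  Suppose that
  \begin{enumerate}
  \item[(a)] \(M/T\) has a stratum of dimension zero, or
  \item[(b)] the action is locally smooth and \(M/T\) has a stratum of dimension one.
  \end{enumerate}
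  Then \(\pi_1(M)\) has an abelian subgroup of index at most \(2b(m)\).
\end{theorem}

The two companion results in \cite{W} come out of the same argument.

\begin{cor}[{\cite[Corollary 1.3]{W}}]
  \label{cor:isolated}
  If a torus acts continuously with an isolated fixed point on an almost non-negatively curved closed smooth \(m\)-manifold \(M\), then \(|\pi_1(M)|\leq b(m)\).
\end{cor}

\begin{theorem}[{\cite[Theorem 1.4]{W}}]
  \label{thm:central}
  In case (a) of Theorem~\ref{thm:main}, let \(\{Tx\}\) be a zero-dimensional stratum.
  Then \(\pi_1(M)\) has a central subgroup of index at most \(|\pi_0(T_x)|\cdot b(m)\) whose action on \(\pi_k(M)\) is trivial for all \(k\geq 2\).
\end{theorem}

As in \cite{W}, the plan is to bound the index of the image of \(\pi_1(F)\rightarrow\pi_1(M)\), where \(F\) is a fixed point component of a subtorus, by counting fixed point components in a covering.
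For finite fundamental groups this idea is due to Rong \cite{Rong}.
The difficulty lies in infinite fundamental groups.

Wiemeler overcomes it by counting in the non-compact universal covering.
To bound the Betti numbers of that space he uses the fibration theorem of Kapovitch, Petrunin and Tuschmann \cite[Theorem C]{KPT}, together with an extension of Gromov's estimate to its fibers, which are only known to be almost non-negatively curved in a generalized sense.
(Wang \cite{Wang} has recently constructed such fibrations by means of approximate groups.)
To apply Smith theory there, Wiemeler also uses Mann's theorem \cite{Mann} on the finiteness of the number of orbit types.

We need none of these three results, because we count in finite coverings only.
These are closed manifolds, and Gromov's original estimate applies to each of them after rescaling.
It follows that a certain abelian subgroup of \(\pi_1(M)\) has bounded index in every finite quotient.
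A few lines of group theory then give the same bound in \(\pi_1(M)\), provided that this group is residually finite.

So curvature enters only through Gromov's estimate and the virtual nilpotency of \(\pi_1(M)\), and the latter serves only to give residual finiteness.
Both results already underlie the proof in \cite{W}, since the fibration theorem builds on \cite{FY} and contains virtual nilpotency as a consequence.
Like Wiemeler, we also use Smith's inequality, here only for involutions, and Mostert's description of actions of cohomogeneity one.
Applying Gromov's estimate along a tower of finite coverings is itself a known device.
It yields the vanishing of the Euler characteristic and of the \(L^2\)-Betti numbers when \(\pi_1(M)\) is infinite; see \cite{FY} and \cite[Section 3]{CGH}.

Section~\ref{sec:lemma} contains the index bound, which does not involve curvature.
In Section~\ref{sec:curvature} we deduce the three results stated above.

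\section{The main technical lemma}
\label{sec:lemma}

The following lemma takes the place of \cite[Lemma 2.1]{W}.
It assumes nothing about the homotopy type of the universal covering.

\begin{lemma}
  \label{lem:index}
  Let \(M\) be a closed topological manifold such that \(\Gamma=\pi_1(M)\) is residually finite and \(\beta(M')\leq b\) for all finite connected coverings \(M'\) of \(M\).
  Let a torus \(H\) act continuously on \(M\), and let \(F\) be a component of \(M^H\) which is a manifold.
  If \(A\subset\Gamma\) is the image of an abelian subgroup of finite index \(k\) in \(\pi_1(F)\), then \([\Gamma:A]\leq kb\).
\end{lemma}

The proof uses Smith's inequality (\cite{Floyd}, \cite[Theorem III.7.9]{Bredon}).
It says that \(\beta(X^\tau)\leq\beta(X)\) for a continuous involution \(\tau\) of a finite-dimensional compact metrizable space \(X\), where \(\beta\) is taken in \v{C}ech cohomology.
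We recall how the classical version for tori follows from it.

\begin{lemma}
  \label{lem:smith}
  If a torus \(H\) acts continuously on such a space \(X\) and \(\beta(X)<\infty\), then \(\beta(X^H)\leq\beta(X)\).
  In particular, \(X^H\) has at most \(\beta(X)\) components.
\end{lemma}
\begin{proof}
  The elements of \(2\)-power order form a dense subgroup of \(H\).
  Exhaust it by finite groups \(1=G_0\subset G_1\subset\cdots\) with \([G_{j+1}:G_j]\leq 2\).
  The group \(G_{j+1}/G_j\) acts on \(X^{G_j}\) with fixed point set \(X^{G_{j+1}}\), so \(\beta(X^{G_j})\leq\beta(X)\) for all \(j\).
  The \v{C}ech cohomology of \(X^H=\bigcap_j X^{G_j}\) is the direct limit of the cohomologies of the \(X^{G_j}\), and therefore satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
  Take the base point \(x\) in \(F\).
  Throughout, \(N\) denotes a normal subgroup of finite index in \(\Gamma\).
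  Let \(p:(M',x')\rightarrow (M,x)\) be the corresponding covering.
  The map \(H\times M'\rightarrow M\), \((h,y)\mapsto hp(y)\), is constant on \(H\times\{x'\}\).
  By the lifting criterion it has a lift \(H\times M'\rightarrow M'\) sending \((1,x')\) to \(x'\), and by uniqueness of lifts this is an action.
  Since \(H\) is connected and the fibers of \(p\) are finite, \((M')^H=p^{-1}(M^H)\).

  Hence every component of \(p^{-1}(F)\) is a component of \((M')^H\), and by Lemma~\ref{lem:smith} there are at most \(b\) of them.
  They correspond to the orbits of \(\pi_1(F)\) on the fiber \(\Gamma/N\).
  So the image of \(\pi_1(F)\) in \(\Gamma/N\) has index at most \(b\), which gives
  \begin{equation}
    \label{eq:finite}
    [\Gamma:AN]\leq kb\qquad\text{for all }N.
  \end{equation}

  Choose \(N_0\) such that the index of \(B=AN_0\) is as large as possible.
  By maximality, the subgroup \(A(N\cap N_0)\) of \(B\) equals \(B\) for every \(N\).
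  Thus
  \begin{equation}
    \label{eq:closure}
    B\subset AN\qquad\text{for all }N.
  \end{equation}
  As \(AN/N\) is abelian, \([B,B]\) lies in every \(N\).
  Since \(\Gamma\) is residually finite, \(B\) is abelian.
  Its index is at most \(kb\) by \eqref{eq:finite}.

  Finally, we show that \(A=B\).
  The group \(B\) is finitely generated because \(\Gamma\) is.
  If the finitely generated abelian group \(B/A\) were non-trivial, it would have a proper subgroup \(B'/A\) of finite index.
  The intersection \(N\) of the \(\Gamma\)-conjugates of \(B'\) would then satisfy \(AN\subset B'\), contrary to \eqref{eq:closure}.
\end{proof}

\begin{example}
  Residual finiteness cannot be omitted from Lemma~\ref{lem:index}.
  Higman \cite{Higman} found an infinite finitely presented group without proper subgroups of finite index.
  By \cite[Corollary 2.3]{W13} it is the fundamental group of a closed manifold \(M\) on which a torus acts with an isolated fixed point \(F\).
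  The only finite connected covering of \(M\) is \(M\) itself, but \(A=1\) has infinite index.
\end{example}

\section{Almost non-negative sectional curvature}
\label{sec:curvature}

We now check the hypotheses of Lemma~\ref{lem:index}, first for \(M\) and then for \(F\).
These are the two geometric results which we quote.

\begin{theorem}[{\cite{Gromov}}]
  \label{thm:gromov}
  For each \(m\) there is a number \(b(m)\) such that every closed Riemannian \(m\)-manifold \(X\) with \(K\geq -1\) and \(\diam X\leq 1\) satisfies \(\beta(X)\leq b(m)\).
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.1]{FY}}]
  \label{thm:FY}
  The fundamental group of an almost non-negatively curved closed manifold has a nilpotent subgroup of finite index.
\end{theorem}

\begin{lemma}
  \label{lem:coverings}
  Let \(M\) be an almost non-negatively curved closed \(m\)-manifold.
  Then \(\pi_1(M)\) is residually finite, and \(\beta(M')\leq b(m)\) for every finite connected covering \(p:M'\rightarrow M\).
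\end{lemma}
\begin{proof}
  Finitely generated nilpotent groups are residually finite, by a theorem of Hirsch \cite[5.4.17]{Robinson}, and a group inherits this property from any subgroup of finite index.
  So Theorem~\ref{thm:FY} gives the first claim.

  Let \(p\) have \(d\) sheets.
  In the metric \(p^*g_i\), the closed unit balls around the \(d\) points of a fiber cover \(M'\).
  Since \(M'\) is connected, its diameter is at most \(2d\).
  For \(i=4d^2\), the metric \((2d)^{-2}p^*g_i\) therefore has \(K\geq -1\) and diameter at most one, and Theorem~\ref{thm:gromov} applies.
\end{proof}

Recall that an action of \(T\) is \emph{locally smooth} if every orbit \(Ty\) has an invariant neighborhood of the form \(T\times_{T_y}V\), with \(V\) an orthogonal representation of \(T_y\).
We use Mostert's theorem (\cite{Mostert}, \cite[Theorem IV.8.2]{Bredon}) in the following form.
Suppose that a torus \(G\) acts effectively and locally smoothly on a closed manifold \(F\), with principal orbits of codimension one.
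Then either \(F\) is a principal \(G\)-bundle over a circle, or \(F\) is the double mapping cylinder of two projections
\[G/K_-\longleftarrow G\longrightarrow G/K_+,\]
where each of the subgroups \(K_\pm\) is isomorphic to \(\mathbb{Z}_2\) or \(S^1\).

The next lemma selects the same fixed point component as \cite{W}.
In case (b), van Kampen's theorem replaces the orientability arguments used there.

\begin{lemma}
  \label{lem:strata}
  Let a torus \(T\) act continuously on a closed topological manifold \(M\).
  Let \(S\) be an \(H\)-stratum, and let \(F\) be the component of \(M^H\) which contains the preimage \(\hat S\subset M\) of \(S\).
  \begin{enumerate}
  \item[(a)] If \(\dim S=0\), then \(F\) is a single orbit, and hence a torus.
  \item[(b)] If \(\dim S=1\) and the action is locally smooth, then \(F\) is a manifold and \(\pi_1(F)\) has an abelian subgroup of index at most two.
  \end{enumerate}
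\end{lemma}
\begin{proof}
  By the slice theorem \cite[Section II.5]{Bredon}, \(T_z\subset T_y\) for all \(z\) close to a given point \(y\).
  Hence \(U=\{y\in M;\;(T_y)^0=H\}\) is open in \(M^H\).
  Since orbits are connected, \(\hat S\) is a component of \(U\).

  (a) Being connected, \(S\) is a point, so \(\hat S\) is an orbit.
  A compact component of a locally compact Hausdorff space is an intersection of compact open subsets.
  Compact open subsets of \(U\) are open and closed in \(M^H\).
  Therefore \(F=\hat S\).

  (b) For \(y\in F\), the \(H\)-fixed point set of \(T\times_{T_y}V\) is \(T\times_{T_y}V^H\).
  So \(F\) is a closed manifold on which \(T\) acts locally smoothly, and \(\hat S\) is open in \(F\).
  The principal orbits of \(F\) form a connected manifold which is open and dense in \(F/T\) \cite[Section IV.3]{Bredon}.
  Since \(S\) is open in \(F/T\) and one-dimensional, this manifold has dimension one.
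  Thus Mostert's theorem applies to the quotient \(G\) of \(T\) which acts effectively on \(F\).

  A principal \(G\)-bundle over a circle is trivial, so in the first case \(F\) is a torus.
  In the second case, \(\pi_1(F)\) is generated by the images of the two abelian groups \(\pi_1(G/K_\pm)\).
  Each of these images contains the image \(Z\) of \(\pi_1(G)\), with index at most \(|\pi_0(K_\pm)|\leq 2\).
  Hence \(Z\) is central, and \(\pi_1(F)/Z\) is generated by elements \(u,v\) with \(u^2=v^2=1\).
  The cyclic subgroup \(\langle uv\rangle\) has index at most two.
  Its preimage in \(\pi_1(F)\) is generated by \(Z\) and one further element, so it is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:coverings} and~\ref{lem:strata}, the hypotheses of Lemma~\ref{lem:index} hold with \(b=b(m)\) and \(k\leq 2\).
  The resulting subgroup \(A\subset\pi_1(M)\) is abelian and has index at most \(2b(m)\).
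\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isolated}]
  Apply Lemmas~\ref{lem:coverings} and~\ref{lem:index}, taking for \(F\) the isolated fixed point, so that \(A=1\) and \(k=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
  Here \(F=Tx\) and we may take \(k=1\), so the image of \(\pi_1(Tx)\) in \(\pi_1(M)\) has index at most \(b(m)\).
  The cokernel of \(\pi_1(T)\rightarrow\pi_1(Tx)\) is \(\pi_0(T_x)\).
  Hence the image \(Z\) of \(\pi_1(T)\) in \(\pi_1(M)\) has index at most \(|\pi_0(T_x)|\cdot b(m)\).

  The rest is an observation of Gottlieb \cite{Gottlieb}; compare \cite[Lemma 2.3]{W}.
  Let \(\gamma\) be a loop in \(T\) based at \(1\), and let \(f:S^n\rightarrow M\), \(n\geq 1\), be a map based at \(x\).
  Then \((s,u)\mapsto\gamma(s)f(u)\) is a homotopy from \(f\) to itself which moves the base point along \(\gamma(\cdot)x\).
  So \(Z\) acts trivially on \(\pi_n(M)\).
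  For \(n=1\) this says that \(Z\) is central.
\end{proof}

\begin{remark}
  In \cite[Theorems 3.1 and 3.5]{W} the torus is allowed to act on any topological manifold \(X\) homotopy equivalent to \(M\).
  Our proof covers this as well.
  The conclusions of Lemma~\ref{lem:coverings} are homotopy invariant, so nothing changes if \(X\) is closed.

  If \(X\) is not compact, apply Lemma~\ref{lem:smith} to the one-point compactification \(Y\) of a finite covering \(p:X'\rightarrow X\).
  Poincar\'e duality gives \(\beta(Y)=\beta(X')+1\), and so
  \[\dim H^*_c((X')^H;\mathbb{Z}_2)=\beta(Y^H)-1\leq b(m).\]
  If \(F\) is compact, the components of \(p^{-1}(F)\) are components of \(Y^H\) which miss the point at infinity.
  If the action is locally smooth, they are manifolds which are open and closed in \((X')^H\), so each contributes a non-zero summand to \(H^*_c\).
  In both cases there are at most \(b(m)\) of them, and \eqref{eq:finite} holds.
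  The only new case in Lemma~\ref{lem:strata} is a non-compact \(F\) in (b).
  Such an \(F\) is homotopy equivalent to an orbit \cite[Theorem IV.8.1]{Bredon}, so \(\pi_1(F)\) is abelian.
\end{remark}

\end{document}
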